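\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=21mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Ebert's hat game on triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Ebert's hat game on a graph $G$, every vertex receives one of $q$ colors uniformly and independently, looks at the colors of its neighbors, and either guesses its own color or passes. The team wins if somebody guesses and nobody guesses wrongly. Let $h_q(G)$ be the optimal winning probability.

In 2010, Feige conjectured that for two colors a graph never does better than its largest clique. For triangle-free graphs this says that $h_2(G)=1/2$, whereas the best known general bound has been $2/3$. We prove the conjecture for all graphs of girth at least seven, a class of unbounded chromatic number, and we show that $h_2(G)$ is bounded away from $2/3$ on all triangle-free graphs. For every sufficiently large number of colors we solve the triangle-free problem completely: every triangle-free graph with an edge has $h_q(G)=2(q-1)/q^2$, the value of a single edge. The full two-color conjecture is not settled here.
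\end{abstract}

\section{Introduction}

\noindent Three players are given red or blue hats at random. Each sees the other two hats, and all three must simultaneously guess their own color or pass. They win if there is at least one guess and all guesses are correct. Although any particular guess is wrong half of the time, the team can win with probability $3/4$: a player who sees two equal colors guesses the other color, and otherwise passes. This puzzle of Ebert \cite{Ebert} rewards strategies in which wrong guesses occur together and correct guesses occur alone.

Krzywkowski \cite{KrzThesis} introduced the version in which visibility is restricted by a finite simple graph $G=(V,E)$. The players are the vertices, and their colors are independent uniform elements of $Q=\{0,\ldots,q-1\}$, where $q\ge2$. A {\it strategy} specifies, for each vertex and each coloring of its neighbors, either a guess in $Q$ or a pass. We write $h_q(G)$ for the largest winning probability of a strategy.

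For two colors, Krzywkowski showed that the value is $1/2$ for trees, cycles and certain unicyclic graphs \cite{KrzThesis,KrzOpuscula}. Feige \cite{Feige} proved that $h_2(G)\le h_2(K_{\chi(G)})$, where $\chi(G)$ is the chromatic number. This determines the value of all bipartite graphs and of all planar graphs that contain a triangle. He conjectured that the clique number $\omega(G)$ can replace the chromatic number.

\begin{conjecture}[\cite{Feige}]\label{conj}
Every graph $G$ satisfies $h_2(G)=h_2(K_{\omega(G)})$.
\end{conjecture}

The best known bound in terms of the clique number is $h_2(G)\le\omega(G)/(\omega(G)+1)$, by a counting argument attributed to Alon (see \cite{Feige,HK}). Conjecture \ref{conj} is open already for $\omega(G)=2$, where this bound is $2/3$ and the conjectured value is $1/2$.

That case makes sense for any number of colors. Choose an edge, let each endpoint guess $0$ when the other has a nonzero color, and let there be no other guesses. The team wins when exactly one endpoint has color $0$, which happens with probability $2(q-1)/q^2$.

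\begin{question}\label{question}
Does every triangle-free graph satisfy $h_q(G)\le 2(q-1)/q^2$?
\end{question}

For $q=2$ this is the triangle-free case of Conjecture \ref{conj}. We give a partial answer for $q=2$ and a complete answer for large $q$.

\subsection{Two colors}

\noindent Our first result proves Conjecture \ref{conj} for graphs without short cycles.

\begin{theorem}\label{girth}
If $G$ has no cycle of length at most six, then $h_2(G)=1/2$.
\end{theorem}

Such graphs can have arbitrarily large chromatic number \cite{Erdos}, so the coloring bound does not give any constant smaller than $1$ for this class. The proof instead uses an explicit injection, which changes only a bounded number of colors at a time.

For arbitrary triangle-free graphs we do not reach $1/2$, but we show that the counting bound is not the truth.

\begin{theorem}\label{gap}
Every triangle-free graph satisfies $h_2(G)\le 2/3-10^{-10}$.
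\end{theorem}

Hod and Krzywkowski \cite{HK} constructed directed graphs of clique number two whose values tend to $2/3$. Theorem \ref{gap} shows that their construction has no undirected counterpart.

\subsection{Many colors}

\noindent When the number of colors is large, Question \ref{question} has a positive answer for every graph.

\begin{theorem}\label{many}
Let $q\ge10^9$, and let $G$ be a triangle-free graph with at least one edge. Then
$$h_q(G)=\frac{2(q-1)}{q^2}.$$
\end{theorem}

The threshold on $q$ does not depend on $G$, so the order and the chromatic number of $G$ may be arbitrarily large compared with $q$.

Theorems \ref{gap} and \ref{many} rest on one stability statement, Proposition \ref{stability}. It says that if a strategy nearly meets the counting bound, then almost all of its wins are due to players who name one fixed color on most inputs. We have not optimized the constants.

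Question \ref{question} remains open for small $q$. In particular, we do not decide Conjecture \ref{conj} for general triangle-free graphs of girth four, five or six, or for larger clique numbers.

\subsection{Organization}

\noindent Section \ref{sec:related} describes related work, and Section \ref{sec:prelim} collects notation and tools. Theorem \ref{girth} is proved in Section \ref{sec:girth}. Section \ref{sec:free} contains the stability statement and the proofs of Theorems \ref{gap} and \ref{many}.

\section{Related work}\label{sec:related}

\noindent On a complete graph with two colors, optimal strategies correspond to smallest binary codes of covering radius one. Lenstra and Seroussi \cite{LS} explain this correspondence and study the game with more colors. For complete graphs, the counting bound above is the sphere-covering bound. Van Wee \cite{vanWee} improved it for even lengths by a parity argument, which gives $h_2(K_n)\le1-1/n$ for even $n$. Theorem \ref{girth} can be viewed as an extension of the case $n=2$ to graphs of large girth. The new difficulty is that one unused color assignment may account for the losses of many different edges.

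The directed version of Conjecture \ref{conj} is false \cite{HK}. Our stability argument uses a property specific to undirected triangle-free graphs: the action of a player and the actions of its neighbors depend on disjoint sets of hats. We combine this independence with the maximal inequality of Stein \cite{Stein}, whose martingale proof goes back to Rota \cite{Rota}.

\section{Preliminaries}\label{sec:prelim}

\noindent From now on $G=(V,E)$ is triangle-free and a strategy is fixed. We write $N(v)$ for the neighborhood of $v$ and $N[v]=N(v)\cup\{v\}$. An {\it assignment} is a vector $x\in Q^V$, and $\mu$ is the uniform probability measure on assignments.

A player {\it speaks} at $x$ if it does not pass. Let $R(x)$ and $W(x)$ be the sets of players whose guesses at $x$ are right and wrong, respectively. The assignment is {\it bad} if $W(x)\ne\emptyset$, {\it silent} if nobody speaks, and {\it winning} otherwise. The action of $v$ depends only on the colors in $N(v)$. Its {\it status} (right, wrong or passing) depends only on the colors in $N[v]$.

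\subsection{The counting bound}

\noindent For $v\in W(z)$, let $z^v$ be obtained from $z$ by replacing the color of $v$ with its guess, and put
$$U(z)=\{v\in W(z):z^v\text{ is winning}\}.$$
The next lemma is the counting argument mentioned in the introduction, written for $q$ colors.

\begin{lemma}\label{count}
The following statements hold.
\begin{itemize}
\item[$(i)$] Each vertex of $U(z)$ is adjacent to every other vertex of $W(z)$.
\item[$(ii)$] We have $|U(z)|\le2$. If equality holds, then $W(z)=U(z)$ and this set is an edge.
\item[$(iii)$] $\sum_z|U(z)|=(q-1)\sum_{x\text{ winning}}|R(x)|$.
\end{itemize}
\end{lemma}

\begin{proof}
A player in $W(z)\setminus N[v]$ is still wrong at $z^v$, which gives $(i)$. Part $(ii)$ follows because $G$ has no triangle. For $(iii)$, a winning assignment $x$ and a player $v\in R(x)$ arise as $(z^v,v)$ from exactly $q-1$ assignments $z$.
\end{proof}

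If $p$ is the winning probability, the lemma gives $(q-1)p\le2(1-p)$, that is, $p\le2/(q+1)$.

\subsection{The noise operator}

\noindent For $0\le\rho\le1$, a {\it $\rho$-noisy copy} of $x$ is obtained by treating the coordinates independently: each is kept with probability $\rho$ and is otherwise resampled uniformly. Let $T_\rho f(x)$ be the expectation of $f$ at such a copy. We use two standard facts.

\begin{lemma}\label{noise}
Let $K\subseteq Q^V$ have measure $\kappa$.
\begin{itemize}
\item[$(i)$] For every $\delta>0$, we have $\mu\{x:\sup_\rho T_\rho1_K(x)>\delta\}\le4\kappa/\delta^2$.
\item[$(ii)$] We have ${\rm E}[1_K\cdot T_{1/2}1_K]\le\kappa(1+\kappa)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f=1_K$. For $S\subseteq V$, let $f_S(x)$ be the average of $f$ over the assignments that agree with $x$ on $S$. Choose independent uniform numbers $\theta_v\in[0,1]$ and put $S_\rho=\{v:\theta_v\le\rho\}$. Then $T_\rho f={\rm E}_\theta f_{S_\rho}$.

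For fixed $\theta$ the sets $S_\rho$ form a chain, so the functions $f_{S_\rho}$ form a finite martingale. Doob's $L^2$ inequality gives $\|\max_\rho f_{S_\rho}\|_2\le2\|f\|_2$. Averaging over $\theta$ yields $\|\sup_\rho T_\rho f\|_2\le2\sqrt\kappa$, and $(i)$ follows from Markov's inequality.

The operator $T_{1/2}$ is a tensor product of self-adjoint operators that fix the constants and multiply functions of mean zero by $1/2$. Thus its norm on functions of mean zero is at most $1/2$. The expectation in $(ii)$ is therefore at most $\kappa^2+(\kappa-\kappa^2)/2$.
\end{proof}

\section{Graphs of girth at least seven}\label{sec:girth}

\noindent In this section $q=2$ and $G$ has no cycle of length at most six. We write $x+v$ for the assignment obtained by flipping the color of $v$. This operation exchanges right and wrong for $v$, and preserves the status of every player outside $N[v]$.

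\subsection{An auxiliary multigraph}

\noindent Define a multigraph $H$ whose vertices are the winning assignments. A bad assignment $z$ with $U(z)=\{u,v\}$ is an edge of $H$ joining $z+u$ and $z+v$. We call $\{u,v\}$ its {\it pair} and $z+u+v$ its {\it opposite}. A bad assignment $z$ with $U(z)=\{v\}$ is a {\it half-edge} attached to $z+v$.

The edges and half-edges at a winning assignment $x$ are exactly the assignments $x+v$ with $v\in R(x)$. If $x+v$ is an edge, we call the other member of its pair the {\it partner} of $v$ at $x$. The partner is a neighbor of $v$ that is wrong at $x+v$.

By a {\it tree} we mean a component of $H$ with no half-edge and no cycle, where two parallel edges count as a cycle. Every tree has an edge, since $R(x)\ne\emptyset$ for winning $x$. Call an assignment {\it spare} if it is silent, or bad with $U=\emptyset$, or winning with at least two half-edges.

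\begin{proposition}\label{injection}
The number of trees is at most the number of spare assignments.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{girth}}]
A single player who always guesses wins with probability $1/2$. For the upper bound, consider a component of $H$ with $n$ vertices, $e$ edges, $k$ half-edges and $s$ spare vertices. If it is a tree, then $n=e+1$ and $k=s=0$. Otherwise
$$n\le e+k-s.$$
Indeed, if $k=0$, then $s=0$ and the component has a cycle. If $k\ge1$, then $s\le k-1$ and $n\le e+1$.

Sum over all components and apply Proposition \ref{injection}. The spare winning assignments cancel. Hence the number of winning assignments is at most the number of bad assignments with $U\ne\emptyset$, plus the number with $U=\emptyset$, plus the number of silent assignments. So at most half of all assignments are winning.
\end{proof}

We need the following observation for the proof of Proposition \ref{injection}.

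\begin{lemma}\label{opposite}
The opposite of an edge of a tree is silent or winning.
\end{lemma}

\begin{proof}
Let the edge $z$ have pair $\{u,v\}$ and opposite $y$, so that its ends are $y+u$ and $y+v$. Every other player is nonadjacent to $u$ or to $v$. Its status at $y$ is therefore its status at one of the ends, and so $W(y)\subseteq\{u,v\}$.

Suppose that $u\in W(y)$. Then $u\in R(y+u)$, and $y$ is an edge because a tree has no half-edges. Its pair must be $\{u,v\}$, so $y$ and $z$ are parallel, a contradiction. The same argument applies to $v$.
\end{proof}

\subsection{The injection}

\noindent By the girth assumption, every path $abcd$ in $G$ is induced, every other vertex has at most one neighbor on it, and it is the only path of length at most three from $a$ to $d$.

Given such a path and an assignment $z$, we use a binary word of length four to record which of $a,b,c,d$ have been flipped from $z$. For example, $0000=z$ and $0110=z+b+c$. A star denotes an arbitrary bit. On these sixteen assignments, the status of a player outside the path depends on at most one bit.

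\begin{proof}[\textbf{Proof of Proposition \ref{injection}}]
We define a spare assignment $\phi(T)$ for every tree $T$, and show that it determines $T$.

In each tree that has an edge with a silent opposite, choose one such edge, and say that the tree {\it belongs} to this opposite. If $T$ belongs to $y$ and the chosen edge has pair $\{u,v\}$, then $y+u,y+v\in T$. Thus distinct trees that belong to $y$ have disjoint chosen pairs. For every $y$ to which some tree belongs, select one of these trees and call it $T_y$.

\medskip\noindent{\it Case 1: $T=T_y$ for some $y$.} Put $\phi(T)=y$.

\medskip
In the next two cases $T$ belongs to $y$ but $T\ne T_y$. Let $\{a,b\}$ and $\{c,d\}$ be the chosen pairs of these two trees, and let $z=y+a+b+c+d$. At most one edge of $G$ joins the two pairs. To recover $T$, it suffices to recover $y$ and one vertex from each pair: these determine the two trees, and $T$ is the one different from $T_y$.

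\medskip\noindent{\it Case 2: No edge joins the pairs.} Put $\phi(T)=z$.

The players $a,b$ have the same status at $z$ as at $y+a+b$, so they are wrong. The same holds for $c,d$. Any other player with at most one neighbor among $a,b,c,d$ has the same status as at one of $y+a,y+b,y+c,y+d$, and is not wrong. A remaining player has one neighbor in each pair. There is at most one such player, as two would create a cycle of length at most six.

Consequently $W(z)$ induces either two disjoint edges or a path on five vertices. In both cases $U(z)=\emptyset$ by Lemma \ref{count}$(i)$. The two pairs are the two disjoint edges, or the two end edges of the path. Hence $z$ determines the pairs, $y$ and $T$.

\medskip\noindent{\it Case 3: An edge joins the pairs.} Name the vertices so that $abcd$ is a path, and use words relative to $z$. Then $y=1111$ is silent. One of the trees contains $0111$ and $1011$, joined by the edge $0011$. The other contains $1101$ and $1110$, joined by the edge $1100$.

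Each bit takes both values among these four winning assignments. So no player outside the path is wrong at any word. Also, $a$ is wrong at $00{*}{*}$ and $d$ is wrong at ${*}{*}00$. Therefore
$$\{a,d\}\subseteq W(z)\subseteq\{a,b,c,d\},$$
and $U(z)=\emptyset$ by Lemma \ref{count}$(i)$.

\smallskip\noindent{\it Case 3a: $|W(z)|\ge3$.} Put $\phi(T)=z$. The vertices $a,d$ are the only two vertices of $W(z)$ at distance three. Thus $z$ determines the path up to reversal, and hence $y$ and $T$.

\smallskip\noindent{\it Case 3b: $W(z)=\{a,d\}$.} Put $\phi(T)=1001$. We first check that this assignment is winning. Both $a$ and $d$ are right there. If $b$ were wrong, then $b\in R(1101)$, and $1001$ would be an edge of $H$. The partner of $b$ could only be $c$, so this edge would join $1101$ to $1011$. These lie in different trees, a contradiction. By symmetry $c$ is not wrong either.

At $0001$ no neighbor of $a$ is wrong, since $b$ has the same status as at $z$. Hence $0001$ is a half-edge at $1001$. Similarly $1000$ is a half-edge, so $1001$ is spare.

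Suppose that a path $a'b'c'd'$ produces the same assignment in Case 3b. Every player who speaks at $1001$ passes at $1111$, and therefore has a neighbor in $\{b,c\}$. In particular this holds for $a'$ and $d'$. Their distance is three, so one is adjacent to $b$ and the other to $c$. Uniqueness of the path between them gives $\{b',c'\}=\{b,c\}$. Thus $\phi(T)$ determines $\{b,c\}$, then $y=\phi(T)+b+c$, and then $T$.

\medskip\noindent{\it Case 4: No edge of $T$ has a silent opposite.} Let $\ell$ be a leaf of $T$, with $R(\ell)=\{a\}$, and let $b$ be the partner of $a$ at $\ell$. The neighbor of $\ell$ in $T$ is $x=\ell+a+b$. By Lemma \ref{opposite}, the opposite $\ell+b$ of their edge is winning.

Choose $c\in R(\ell+b)$. We have $c\ne a,b$, because $x$ and $\ell$ are winning. Since $c$ passes at $\ell$, it is adjacent to $b$. It is therefore not adjacent to $a$, and so $c\in R(x)$. Let $d$ be the partner of $c$ at $x$. Then $d\ne a$. Also $d\ne b$, since otherwise the opposite of the edge $x+c$ would be the bad assignment $x+b$. Thus $abcd$ is a path.

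Put $\phi(T)=z=x+b+c$, and use words relative to $z$. The tree contains
$$\ell=1010,\qquad x=0110,\qquad x+c+d=0101,$$
and the edges $0010$ and $0100$. As before, $a$ is wrong at $00{*}{*}$ and $d$ is wrong at ${*}{*}00$. No player outside the path is wrong at any word, because $1010$ and $0101$ are winning. Moreover, $c$ passes at $\ell$ and hence at ${*}0{*}0$.

Suppose that $b$ is wrong at $z$. Then $b\in R(0101)$, so $0001$ is an edge of $T$. Both $a$ and $b$ are wrong there, so its other end is $1001$. Since $d\in R(1001)$, the assignment $1000$ is also an edge of $T$. But no neighbor of $d$ is wrong at $1000$, a contradiction.

It follows that $W(z)=\{a,d\}$ and $U(z)=\emptyset$. The set $W(z)$ determines the path up to reversal, and $T$ is the component containing $z+b+c$.

\medskip
It remains to see that different cases have different images. The image is silent in Case 1, winning in Case 3b, and bad otherwise. Among the bad images, the set of wrong players induces two disjoint edges or a path on five vertices in Case 2. It has three vertices or induces a path on four vertices in Case 3a, and it has two vertices in Case 4. Hence $\phi$ is injective.
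\end{proof}

\section{Triangle-free graphs}\label{sec:free}

\noindent We return to an arbitrary triangle-free graph and arbitrary $q\ge2$. Let $p$ be the winning probability of the strategy, and let
$$\varepsilon=2-(q+1)p\ge0$$
be its slack in the counting bound.

\subsection{Stability of the counting bound}

\noindent Call an assignment {\it regular} if it is winning with exactly one speaker, or if it has $|U|=2$ and nobody outside $U$ speaks. Let $\mathcal E$ be the set of all other assignments. At a regular assignment somebody speaks, and the following properties hold.
\begin{itemize}
\item[(P1)] If a player is right, then nobody else speaks.
\item[(P2)] If a player is wrong, then exactly one other player speaks, and the two are adjacent.
\end{itemize}

\begin{lemma}\label{exceptional}
We have $\mu(\mathcal E)\le3\varepsilon$.
\end{lemma}

\begin{proof}
For $i=0,1,2$, let $m_i$ be the measure of the non-winning assignments with $|U|=i$. Let
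$$r=q^{-|V|}\sum_{x\text{ winning}}(|R(x)|-1).$$
Then $1-p=m_0+m_1+m_2$, and Lemma \ref{count} gives $(q-1)(p+r)=m_1+2m_2$. Hence
$$\varepsilon=2m_0+m_1+(q-1)r.$$

The winning assignments in $\mathcal E$ have measure at most $r$. Suppose that $U(z)=\{u,v\}$ and a third player speaks at $z$. That player is right and is nonadjacent to one of $u,v$, say $u$. Thus $|R(z^u)|\ge2$. A winning assignment $x$ with $|R(x)|\ge2$ arises in this way from at most $(q-1)|R(x)|\le2(q-1)(|R(x)|-1)$ assignments $z$. Altogether,
$$\mu(\mathcal E)\le m_0+m_1+r+2(q-1)r\le3\varepsilon.\qedhere$$
\end{proof}

For $u\in V$ and $c\in Q$, let $K_{u,c}$ be the set of regular winning assignments $x$ with speaker $u$ and $x_u=c$. These classes are disjoint, and each has measure at most $1/q$. Call a class {\it heavy} if its measure is at least $0.9/q$.

\begin{proposition}\label{stability}
The winning assignments that lie in no heavy class have total measure at most $10^8\varepsilon$.
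\end{proposition}

\begin{proof}
Put $\delta=1/200$, and let $\mathcal F$ be the set of assignments $x$ with $\sup_\rho T_\rho1_{\mathcal E}(x)>\delta$. Then $\mathcal E\subseteq\mathcal F$, and Lemmas \ref{noise} and \ref{exceptional} give $\mu(\mathcal F)\le12\varepsilon/\delta^2$.

Call $x\in K_{u,c}$ {\it robust} if $x\notin\mathcal F$ and some assignment $x'$ that differs from $x$ exactly at $u$ also lies outside $\mathcal F$. Each of the $q-1$ candidates for $x'$ satisfies $u\in U(x')$ and $(x')^u=x$. By Lemma \ref{count}$(ii)$, any assignment is a candidate for at most two choices of $x$. Thus the regular winning assignments that are not robust have measure at most
\begin{equation}\label{nonrobust}
\mu(\mathcal F)+\frac{2\mu(\mathcal F)}{q-1}\le\frac{36\varepsilon}{\delta^2}.
\end{equation}

\begin{claim}\label{stay}
Let $x\in K_{u,c}$ be robust. Keep its color at $u$ and take a $1/2$-noisy copy of the other coordinates. The result lies in $K_{u,c}$ with probability at least $1-6\delta$.
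\end{claim}

We first deduce the proposition from the claim. Suppose that at least a $0.98$ fraction of a nonempty class $K_{u,c}$ is robust. View the class as a subset of $Q^{V\setminus\{u\}}$, where it has density $\kappa=q\mu(K_{u,c})$. Claim \ref{stay} and Lemma \ref{noise}$(ii)$, applied in this space, give
$$0.98(1-6\delta)\kappa\le\frac{\kappa(1+\kappa)}2.$$
Hence $\kappa\ge0.9$ and the class is heavy. By \eqref{nonrobust}, the classes that are not heavy have total measure at most $50\cdot36\varepsilon/\delta^2=7.2\cdot10^7\varepsilon$. Adding $\mu(\mathcal E)\le3\varepsilon$ gives the required bound.

\medskip\noindent{\it Proof of Claim \ref{stay}.}
Fix $x'$ as in the definition of robustness. For $1/2\le\rho\le1$, let $y$ be obtained from $x$ by keeping $x_u$ and taking a $\rho$-noisy copy of the other coordinates. Let $y'$ agree with $y$ except that $y'_u=x'_u$. An ordinary $\rho$-noisy copy keeps the coordinate $u$ with probability $\rho$, so
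\begin{equation}\label{rare}
\Pr[y\in\mathcal E]\le\delta/\rho\le2\delta,\qquad\Pr[y'\in\mathcal E]\le2\delta.
\end{equation}

Let $\mathcal A$ be the event that $u$ guesses $c$ at $y$. Let $\mathcal B$ be the event that all neighbors of $u$ pass at $y$ and some neighbor of $u$ speaks at $y'$. The event $\mathcal A$ depends only on the coordinates in $N(u)$. Since $N(u)$ is an independent set and $y_u,y'_u$ are fixed, $\mathcal B$ depends only on the coordinates outside $N[u]$. Therefore $\mathcal A$ and $\mathcal B$ are independent.

On the other hand, they are equivalent whenever $y$ and $y'$ are regular. If $\mathcal A$ holds, then $u$ is right at $y$ and wrong at $y'$, and $\mathcal B$ follows from (P1) and (P2).

Conversely, assume $\mathcal B$, and suppose that some $w\notin N[u]$ speaks at $y$. It has the same status at $y'$, where a neighbor of $u$ also speaks. By (P1), $w$ is wrong. By (P2), a neighbor $w'$ of $w$ speaks at $y$. Here $w'\ne u$ because $w\notin N(u)$, and $w'\notin N(u)$ because of $\mathcal B$. So $w'$ also speaks at $y'$. This gives three speakers at $y'$, which is impossible. Hence $u$ is the only speaker at $y$, and it is right by (P2). This is the event $\mathcal A$.

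Let $\alpha(\rho)=1-\Pr[\mathcal A]$ and $\beta(\rho)=1-\Pr[\mathcal B]$. Independence and \eqref{rare} give
$$\alpha+\beta-2\alpha\beta=\Pr[\text{exactly one of $\mathcal A,\mathcal B$ holds}]\le4\delta.$$
If $\max\{\alpha,\beta\}\le1/2$, then the left side is at least $\max\{\alpha,\beta\}$. So this maximum never lies in $(4\delta,1/2]$. It is continuous in $\rho$, and it vanishes at $\rho=1$, since $x\in K_{u,c}$ and both $x,x'$ are regular. Consequently $\alpha(1/2)\le4\delta$.

Finally, if $\mathcal A$ holds and $y$ is regular, then $y\in K_{u,c}$. At $\rho=1/2$ this has probability at least $1-4\delta-2\delta$.
\end{proof}

\subsection{Two colors}

\begin{proof}[\textbf{Proof of Theorem \ref{gap}}]
For $q=2$, a heavy class has measure between $0.45$ and $0.5$. Since $p\le2/3$, there is at most one heavy class. Proposition \ref{stability} gives $p\le1/2+10^8\varepsilon$. If $p>2/3-10^{-10}$, then $\varepsilon<3\cdot10^{-10}$ and hence $p<0.53$, a contradiction.
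\end{proof}

\subsection{Many colors}

\noindent For large $q$, stability singles out an edge. We then compare the given strategy with the strategy on that edge from the introduction, and show that any additional wins are outweighed by the wins that are lost.

\begin{proof}[\textbf{Proof of Theorem \ref{many}}]
The lower bound was given in the introduction. Consider a strategy with $p\ge2(q-1)/q^2$. Then $\varepsilon\le2/q^2$ and $\mu(\mathcal E)\le6/q^2$. As $q\ge10^9$, we have $p>1/q+10^8\varepsilon$. By Proposition \ref{stability}, there are two distinct heavy classes $K_{u,c}$ and $K_{v,d}$.

The guess of $u$ does not depend on its own color, so $u$ guesses $c$ with probability at least $0.9$. Similarly, $v$ guesses $d$ with probability at least $0.9$. In particular $u\ne v$. Both speak on a set of measure at least $0.8>\mu(\mathcal E)$, so they are adjacent by (P1) and (P2). Thus $N(u)$ and $N(v)$ are disjoint independent sets. After renaming the colors at $u$ and at $v$, we may assume that $c=d=0$.

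Let $S_u$ be the event that $x_u\ne0$ and all neighbors of $u$ pass. It depends only on the colors outside $N(u)$, so it is independent of the guess of $u$. If $S_u$ holds and $u$ guesses $0$, then (P2) fails. Defining $S_v$ in the same way, we obtain
\begin{equation}\label{silence}
\mu(S_u),\ \mu(S_v)\le\frac{\mu(\mathcal E)}{0.9}\le\frac7{q^2}.
\end{equation}

Let $X$ be the set of assignments in which exactly one of $x_u,x_v$ is $0$, so that $\mu(X)=2(q-1)/q^2$. Let $\lambda$ be the measure of the non-winning assignments in $X$. Let $p_0$ be the measure of the winning assignments with $x_u=x_v=0$, and let $p_1$ be the measure of those with $x_u\ne0$ and $x_v\ne0$. Then
$$p=\mu(X)-\lambda+p_0+p_1.$$

\begin{claim}\label{corner}
$p_0\le 3\lambda/(q-1)$.
\end{claim}

\begin{claim}\label{bulk}
$p_1\le\big(\frac12+\frac7q\big)\frac{q}{q-2}\,\lambda$.
\end{claim}

For $q\ge10^9$ the two claims give $p_0+p_1\le\lambda$. Hence $p\le\mu(X)$, as required.

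\medskip\noindent{\it Proof of Claim \ref{corner}.}
Let $x$ be winning with $x_u=x_v=0$, and choose a speaker $w$. Since $N(u)\cap N(v)=\emptyset$, we have $w\notin N(u)$ or $w\notin N(v)$. We describe the first case, in which $w\ne v$; the second is symmetric.

If $w=u$, change $x_u$ to any nonzero color. Otherwise change $x_u$ to $1$ and change $x_w$ to any other color. Either way we obtain $q-1$ assignments in $X$ at which $w$ is wrong.

Consider a resulting assignment $z$. Whichever of $z_u,z_v$ is nonzero tells us which case was used; say that $z_u\ne0$. Then $z$ and $w$ determine $x$. Suppose that two distinct players $w,w'\ne u$ both occur for $z$. The player $w'$ is wrong at $z$ but is not wrong at the winning assignment associated with $w$. These two assignments differ only at $u$ and $w$. As $w'\notin N[u]$, it must be adjacent to $w$.

So the possible players other than $u$ form a clique, and $z$ arises at most three times. This gives $(q-1)p_0\le3\lambda$.

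\medskip\noindent{\it Proof of Claim \ref{bulk}.}
Define
$$A=\{x:x_u\ne0\text{ and $v$ does not guess }0\},\qquad
B=\{x:x_v\ne0\text{ and $u$ does not guess }0\},$$
where passing counts as not guessing $0$. Put $a=\mu(A)$ and $b=\mu(B)$. The event $A$ depends only on the colors in $N(v)$, and $B$ depends only on those in $N(u)$. Hence
$$Y=(A\cap\{x_v=0\})\cup(B\cap\{x_u=0\})$$
is a subset of $X$ of measure $(a+b)/q$.

A winning assignment $x\in A\cap\{x_v=0\}$ has a speaker $w\ne v$. Recolor $w$ with any color other than $x_w$, also avoiding $0$ if $w=u$. This produces at least $q-2$ bad assignments $z\in X$ with $w\in U(z)$ and $z^w=x$. The same applies to the other part of $Y$. By Lemma \ref{count}$(ii)$, each $z$ is produced at most twice. So the winning part of $Y$ has measure at most $2\lambda/(q-2)$, and the rest of $Y$ has measure at most $\lambda$. Therefore
\begin{equation}\label{ab}
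\frac{a+b}{q}\le\frac{q}{q-2}\,\lambda.
\end{equation}

Every assignment counted by $p_1$ lies in $A\cap B$. Those at which all of $N(u)$ passes lie in $S_u\cap B$. These two events are independent, so by \eqref{silence} their intersection has measure at most $7b/q^2$. Similarly, those at which all of $N(v)$ passes have measure at most $7a/q^2$.

At each remaining assignment, both $N(u)$ and $N(v)$ contain a speaker. Condition on the colors outside $N(v)$. This determines whether $B$ holds and fixes the actions of all players in $N(v)$. If one of them speaks, the conditional probability of winning is at most $1/q$. Thus the remaining assignments have measure at most $b/q$. By symmetry their measure is also at most $a/q$. Altogether,
$$p_1\le\frac{7(a+b)}{q^2}+\frac{a+b}{2q},$$
and the claim follows from \eqref{ab}.
\end{proof}

\end{document}
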